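\documentclass[10pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb P}
\newcommand{\calA}{\mathcal A}
\newcommand{\calD}{\mathcal D}
\newcommand{\calN}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pdet}{p_{\mathrm{det}}(\alpha)}
\newcommand{\pad}{p_{\mathrm{ad},*}}

\begin{document}

\title[A short proof of the phase transition in two interacting urns]{A short proof of the phase transition for domination in two interacting urns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qin conjectured that two interacting urns with reinforcement $W(n)=n^\alpha$, $\alpha>1$, have a single threshold for domination. Xia proved this and expressed the threshold through a scalar function $\Phi_p$. We give a short proof of Xia's theorem from the same stochastic-approximation input. Stable equilibria are found by maximizing the potential over a square, and monotonicity in the interaction parameter comes from adding the two equilibrium equations.
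\end{abstract}
\maketitle

\section{Background and motivation}

Suppose that colors are drawn from an urn with probabilities proportional to the $\alpha$th powers of their counts, where $\alpha>1$, and that each draw adds a ball of the color drawn. Then all but finitely many draws have the same color \cite{Davis1990}; see \cite{Pemantle2007} for a survey of reinforced processes. Launay \cite{Launay2011} coupled such urns by letting each of them draw from the pooled contents with probability $p$. The question is how large $p$ must be to prevent the urns from settling on different colors.

Under linear reinforcement, any positive interaction synchronizes the urns \cite{DaiPraLouisMinelli2014}, while exponential reinforcement has a threshold at $p=1/2$ \cite{Launay2011}. Qin \cite{Qin2024} treated two urns with power reinforcement by stochastic approximation, in the tradition of \cite{Pemantle1990,Benaim1999}. He showed that domination by one color can fail for small $p>0$ and is certain for $p\ge1/2$, and he conjectured that one critical value separates the two behaviors.

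The conjecture was proved by Xia \cite{Xia2026}. That proof encodes equilibria of the limiting vector field as zeros of an analytic function $\Phi_p$. It relates $\Phi_p'$ to the Jacobian determinant, controls the trace, and shows through a reduced potential that every downward crossing of $\Phi_p$, possibly degenerate, is a stable equilibrium. Monotonicity in $p$ is obtained by implicit differentiation.

Our purpose is to prove the same theorem without this local analysis, using two observations. First, a point where $\Phi_p<0$ and its mirror image in the anti-diagonal are opposite corners of a square into which the vector field points. The maximum of the potential over that square is a stable equilibrium, whether or not it is degenerate. Second, the sum of the two components of the field depends on $p$ only through a multiple of one second difference, whose sign is known. We never locate a zero of $\Phi_p$, and we do not even need $\Phi_p$ to be continuous.

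The function $\Phi_p$, the definition of the threshold, and the plan of combining a stability statement with a monotonicity statement are due to Xia. The reflection symmetry and the slope comparison behind \eqref{eq:Delta} also appear in \cite[Lemmas~7.2 and~6.1]{Xia2026}. Optimizing a potential between a subsolution and a supersolution is a classical device \cite[Chapter~I, Section~2]{Struwe2008}, as are invariant order intervals for cooperative systems \cite{Smith1995}. No result of \cite{Xia2026} is assumed below.

\section{Setting and main result}

Let $B_n(i)$ and $R_n(i)$ count the black and red balls in urn $i\in\{1,2\}$ at time $n$, and let $B_n^*$ and $R_n^*$ be the totals over both urns. As in \cite{Qin2024,Xia2026}, the labels are chosen so that $R_0(1)\ge1$ and $B_0(2)\ge1$. The reinforcement is either $W(n)=n^\alpha$ with real $\alpha>1$, or a polynomial with leading term $n^\alpha$ and integer $\alpha\ge2$, subject to $W(0)\ge0$ and $W(n)>0$ for $n\ge1$. Fix $p\in[0,1]$. At time $n+1$ each urn receives one ball. Given the past, the two colors are independent, and the ball added to urn $i$ is black with probability
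\[
 p\,\frac{W(B_n^*)}{W(B_n^*)+W(R_n^*)}+(1-p)\,\frac{W(B_n(i))}{W(B_n(i))+W(R_n(i))}.
\]
Write $\PP_p$ for the law of the process, and $x_n$, $y_n$ for the fractions of black balls in urns $1$ and $2$. \emph{Domination} is the event $\calD$ that $(x_n,y_n)$ tends to $(0,0)$ or to $(1,1)$. Qin's critical parameters are
\begin{align*}
 p_\alpha&:=\inf\{q\in[0,1]:\PP_p(\calD)=1\text{ for all }p\ge q\},\\
 \widetilde p_\alpha&:=\sup\{q\in[0,1]:\PP_p(\calD)<1\text{ for all }p\le q\}.
\end{align*}

For $t,z\in[0,1]$, put
\[
 h(t):=\frac{t^\alpha}{t^\alpha+(1-t)^\alpha},
 \qquad
 \widetilde F_p(t,z):=-t+(1-p)h(t)+p\,h(z).
\]
The limiting drift of $(x_n,y_n)$ is the vector field $F_p=(F_{p,1},F_{p,2})$ on $[0,1]^2$ with components
\[
 F_{p,1}(x,y):=\widetilde F_p\Bigl(x,\frac{x+y}2\Bigr),
 \qquad
 F_{p,2}(x,y):=\widetilde F_p\Bigl(y,\frac{x+y}2\Bigr).
\]
It is the gradient of
\[
 L_p(x,y):=(1-p)\bigl(G(x)+G(y)\bigr)+2p\,G\Bigl(\frac{x+y}2\Bigr)-\frac{x^2+y^2}2,
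 \qquad G(t):=\int_0^t h(u)\dd u.
\]
An \emph{equilibrium} is a zero of $F_p$, and it is \emph{nondominating} if it differs from $(0,0)$ and $(1,1)$. We write $\lambda_+$ for the larger eigenvalue of the Hessian $DF_p$ of $L_p$.

Our only external input is the following result of Qin \cite[Theorem~1.2 and Section~2.2]{Qin2024}, which covers both kinds of reinforcement. It is part of the input used in \cite[Proposition~2.1]{Xia2026}.

\begin{proposition}[Stochastic approximation]\label{prop:input}
Let $p\in(0,1]$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item There are finitely many equilibria, and $(x_n,y_n)$ converges almost surely to one of them.
\item An equilibrium that is a strict local maximum of $L_p$ is the limit with positive probability.
\item An equilibrium with $\lambda_+>0$ is the limit with probability zero.
\end{enumerate}
\end{proposition}

Let $\pdet$ be Xia's deterministic critical point, whose definition is recalled in \eqref{eq:pdet}.

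\begin{theorem}[{\cite[Theorem~2.2]{Xia2026}}]\label{thm:main}
For power reinforcement with any exponent $\alpha>1$, and for polynomial reinforcement of any degree $\alpha\ge2$,
\[
 \widetilde p_\alpha=p_\alpha=\pdet.
\]
\end{theorem}

Section~\ref{sec:pdet} sets up the definition of $\pdet$. The two observations are proved in Sections~\ref{sec:square} and~\ref{sec:monotone}, and Section~\ref{sec:proof} combines them.

\section{The deterministic critical point}\label{sec:pdet}

We have $h(1-t)=1-h(t)$ and
\[
 h'(t)=\frac{\alpha\,(t(1-t))^{\alpha-1}}{(t^\alpha+(1-t)^\alpha)^2}.
\]
On $[\frac12,1]$ the numerator decreases strictly and the denominator increases. Hence
\begin{equation}\label{eq:h}
 h'(t)\text{ is a strictly decreasing function of }\bigl|t-\tfrac12\bigr|,
 \qquad h'\bigl(\tfrac12\bigr)=\alpha,\qquad h'(1)=0.
\end{equation}
In particular, $h$ is strictly increasing on $[0,1]$ and strictly concave on $[\frac12,1]$, so $h(t)>t$ on $(\frac12,1)$.

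The potential is invariant under the reflections in both diagonals:
\begin{equation}\label{eq:sym}
 L_p(x,y)=L_p(y,x)=L_p(1-y,1-x).
\end{equation}
For the second equality, $h(1-t)=1-h(t)$ shows that $L_p(x,y)$ and $L_p(1-y,1-x)$ have the same gradient, and they agree at $(\frac12,\frac12)$.

\subsection*{The anti-diagonal branch}
At a point $(1-y,y)$ the Hessian is
$\bigl(-1+(1-p)h'(y)\bigr)I+\frac{p\alpha}2\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$, so
\begin{equation}\label{eq:lambda}
 \lambda_+(1-y,y)=\alpha-1-(1-p)\bigl(\alpha-h'(y)\bigr).
\end{equation}
For $y\in(\frac12,1)$, this point is an equilibrium exactly when $1-p=(y-\frac12)/(h(y)-\frac12)$. By strict concavity, the ratio increases strictly from $1/\alpha$ to $1$. So each $p\in(0,\frac{\alpha-1}\alpha)$ gives one solution $y_p$, which decreases continuously from $1$ to $\frac12$ as $p$ grows. By \eqref{eq:h} and \eqref{eq:lambda}, $\lambda_+(1-y_p,y_p)$ then increases strictly and continuously from $-1$ to $\alpha-1$. Let $\pad\in(0,\frac{\alpha-1}\alpha)$ be the parameter at which it vanishes.

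\subsection*{The scalar function}
Let $p\in(0,1]$ and $z\in(\frac12,\frac34)$. The function $t\mapsto\widetilde F_p(t,z)$ is concave on $[\frac12,1]$. Its values at $t=\frac12,z,1$ are
\[
 p\bigl(h(z)-\tfrac12\bigr)>0,\qquad h(z)-z>0,\qquad p\bigl(h(z)-1\bigr)<0.
\]
It therefore has a single zero $q_p(z)$ in $[\frac12,1]$, this zero lies in $(z,1)$, and
\begin{equation}\label{eq:q}
 \widetilde F_p(t,z)>0\iff t<q_p(z),\qquad\text{for }t\in\bigl[\tfrac12,1\bigr].
\end{equation}
Following \cite[Sections~4 and~8]{Xia2026}, set $\Phi_p(z):=\widetilde F_p(2z-q_p(z),z)$,
\[
 \calN_\alpha:=\Bigl\{p\in\Bigl(0,\frac{\alpha-1}\alpha\Bigr):\Phi_p(z)<0\text{ for some }z\in\Bigl(\frac12,\frac34\Bigr)\Bigr\},
\]
and
\begin{equation}\label{eq:pdet}
 \calA_\alpha:=(0,\pad)\cup\calN_\alpha,
 \qquad
 \pdet:=\sup\calA_\alpha\in(0,1).
\end{equation}

\section{Stability from a symmetric square}\label{sec:square}

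The first lemma turns a negative value of $\Phi_p$ directly into a local maximum of the potential.

\begin{lemma}\label{lem:square}
If $p\in\calA_\alpha$, then $L_p$ has a strict local maximum in $(0,1)^2$. Consequently, $\PP_p(\calD)<1$.
\end{lemma}

\begin{proof}
If $p<\pad$, then $(1-y_p,y_p)$ is an equilibrium with negative definite Hessian, hence a strict local maximum.

Otherwise, choose $z\in(\frac12,\frac34)$ with $\Phi_p(z)<0$, and put $b=q_p(z)$ and $a=2z-b$. Then $0<a<b<1$, $a+b>1$, and
\[
 F_{p,1}(a,b)=\Phi_p(z)<0,\qquad F_{p,2}(a,b)=0.
\]
We maximize $L_p$ over the square
\[
 K:=[1-b,a]\times[1-a,b]\subset(0,1)^2
\]
of side $a+b-1>0$, shown in Figure~\ref{fig:square}. Since $p>0$ and $h$ is strictly increasing, $F_{p,1}$ increases strictly with $y$, and $F_{p,2}$ increases strictly with $x$. Thus
\begin{alignat*}{2}
 \partial_xL_p(a,y)&=F_{p,1}(a,y)\le F_{p,1}(a,b)<0,&\qquad&\text{for }y\le b,\\
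 \partial_yL_p(x,b)&=F_{p,2}(x,b)<F_{p,2}(a,b)=0,&\qquad&\text{for }x<a.
\end{alignat*}
From any point of the right or top side of $K$, a small step left or down, respectively, therefore increases $L_p$ (at the corner $(a,b)$, step left). So these sides contain no maximizer. The reflection $(x,y)\mapsto(1-y,1-x)$ preserves $K$ and $L_p$ and carries these sides onto the other two. Hence all maximizers are interior to $K$, and so they are equilibria. By Proposition~\ref{prop:input}(i) there are finitely many, so each is a strict local maximum.

In both cases, Proposition~\ref{prop:input}(ii) gives $\PP_p(\calD)<1$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=4.6,>=latex]
 \fill[gray!18] (0.12,0.62) rectangle (0.38,0.88);
 \draw[thick] (0,0) rectangle (1,1);
 \draw[dashed,gray] (0,1) -- (1,0);
 \draw (0.12,0.62) rectangle (0.38,0.88);
 \draw[->] (0.38,0.75) -- (0.31,0.75);
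 \draw[->] (0.12,0.75) -- (0.19,0.75);
 \draw[->] (0.25,0.88) -- (0.25,0.81);
 \draw[->] (0.25,0.62) -- (0.25,0.69);
 \fill (0.38,0.88) circle (0.01);
 \fill (0.12,0.62) circle (0.01);
 \node[right,font=\small] at (0.38,0.88) {$(a,b)$};
 \node[font=\scriptsize] at (0.22,0.55) {$(1-b,1-a)$};
 \node[font=\small] at (0.44,0.7) {$K$};
 \node[below left,font=\small] at (0,0) {$(0,0)$};
 \node[above right,font=\small] at (1,1) {$(1,1)$};
\end{tikzpicture}
\caption{The square $K$ is symmetric in the dashed anti-diagonal. The arrows show the normal component of $F_p=\nabla L_p$ on its sides.}
\label{fig:square}
\end{figure}

\section{Monotonicity in the interaction parameter}\label{sec:monotone}

For $z\in[\frac12,1)$ and $s\in[0,1-z]$, adding the two components of $F_p$ at $(z-s,z+s)$ gives
\begin{equation}\label{eq:S}
 S_p(z,s):=\widetilde F_p(z-s,z)+\widetilde F_p(z+s,z)=2\bigl(h(z)-z\bigr)-(1-p)\Delta(z,s),
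\end{equation}
where
\begin{equation}\label{eq:Delta}
 \Delta(z,s):=2h(z)-h(z-s)-h(z+s)=\int_0^s\bigl(h'(z-u)-h'(z+u)\bigr)\dd u.
\end{equation}
If $z>\frac12$ and $u>0$, then $z-u$ is closer to $\frac12$ than $z+u$ is, so the integrand is positive by \eqref{eq:h}. Thus, for $z>\frac12$, $s>0$ and $p<1$, the sum $S_p(z,s)$ increases strictly with $p$ and decreases strictly with $s$. The second lemma rests on this fact.

\begin{lemma}\label{lem:monotone}
If $p\in(0,1]$ and $\PP_p(\calD)<1$, then $(0,p)\subset\calN_\alpha$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:input}(i) and (iii), $F_p$ has a nondominating equilibrium $(x,y)$ with $\lambda_+(x,y)\le0$. By \eqref{eq:sym}, we may take $(x,y)=(z_0-d,z_0+d)$ with $z_0\ge\frac12$ and $d\ge0$. If $d=0$, then $h(z_0)=z_0$, so the equilibrium is $(1,1)$ or $(\frac12,\frac12)$. The first is dominating and the second has $\lambda_+=\alpha-1>0$. Hence $d>0$.

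Since $h(x)<h(z_0)<h(y)$, the equilibrium equations give $x>h(x)$ and $y<h(y)$. So $x<\frac12$ and $y<1$, whence $z_0<\frac34$. Subtracting the equations gives
\[
 y-x=(1-p)\bigl(h(y)-h(x)\bigr)\le(1-p)\alpha(y-x),
\]
whence $p\le\frac{\alpha-1}\alpha$.

Fix $r\in(0,p)$. We claim that some $z\in(\frac12,\frac34)$ with $z+d<1$ satisfies
\begin{equation}\label{eq:claim}
 \widetilde F_r(z+d,z)>0\qquad\text{and}\qquad S_r(z,d)<0.
\end{equation}
The first inequality holds for all $z$ near $z_0$, because $\widetilde F_p(y,z_0)=0$ yields
\[
 \widetilde F_r(y,z_0)=(p-r)\bigl(h(y)-h(z_0)\bigr)>0.
\]
If $z_0>\frac12$, then $S_r(z_0,d)<S_p(z_0,d)=0$, and we take $z=z_0$. If $z_0=\frac12$, then $S_r(\frac12,d)=0$, and \eqref{eq:S}, \eqref{eq:h} and \eqref{eq:lambda} give
\[
 \tfrac12\,\partial_zS_r\bigl(\tfrac12,d\bigr)
 =\alpha-1-(1-r)\bigl(\alpha-h'(y)\bigr)
 <\alpha-1-(1-p)\bigl(\alpha-h'(y)\bigr)=\lambda_+(x,y)\le0.
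\]
In this case any $z$ slightly larger than $\frac12$ will do. This proves the claim.

By \eqref{eq:q}, the first inequality in \eqref{eq:claim} says that $q_r(z)-z>d$. Since $\widetilde F_r(q_r(z),z)=0$, we conclude that
\[
 \Phi_r(z)=S_r\bigl(z,q_r(z)-z\bigr)<S_r(z,d)<0.
\]
As $r<p\le\frac{\alpha-1}\alpha$, this shows that $r\in\calN_\alpha$.
\end{proof}

\section{Proof of the phase-transition theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We treat the two sides of $\pdet$ in turn.

\smallskip
\noindent\textbf{Step 1: below the critical point.}
Let $0<p<\pdet$, and choose $p'\in\calA_\alpha$ with $p'>p$. Lemma~\ref{lem:square} gives $\PP_{p'}(\calD)<1$, so $p\in\calN_\alpha$ by Lemma~\ref{lem:monotone}. Applying Lemma~\ref{lem:square} again, we get $\PP_p(\calD)<1$.

For $p=0$ we argue as in \cite{Xia2026}. Urn $1$ receives only red balls with probability
\[
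 \prod_{n\ge0}\Bigl(1+\frac{W(B_0(1))}{W(R_0(1)+n)}\Bigr)^{-1},
\]
which is positive because $\sum_{n\ge1}1/W(n)<\infty$. Likewise, urn $2$ receives only black balls with positive probability. The urns are independent, so the limit is $(0,1)$ with positive probability, and $\PP_0(\calD)<1$.

\smallskip
\noindent\textbf{Step 2: above the critical point.}
If $p>0$ and $\PP_p(\calD)<1$, then $(0,p)\subset\calA_\alpha$ by Lemma~\ref{lem:monotone}, so $p\le\pdet$. Hence $\PP_p(\calD)=1$ for every $p>\pdet$.

\smallskip
Whatever the value of $\PP_p(\calD)$ at $p=\pdet$, the two steps give $\widetilde p_\alpha=p_\alpha=\pdet$. The sequence $W$ entered only through Proposition~\ref{prop:input} and the summability of $1/W$, so the proof covers power and polynomial reinforcement alike.
\end{proof}

\end{document}
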